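\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\title{Random Progressions, Bohr Sets, and the Mizohata-Takeuchi Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof that every compact $C^k$ hypersurface in $\R^n$ has arbitrarily small perturbations on which the local Mizohata-Takeuchi estimate fails, at all large scales $R$, by a factor $R^{\frac{n-1}{n-1+k}}\exp(-C_n\sqrt{\log R})$. This recovers the power loss theorems of Cairo-Zhang and Gottlieb Fenves with a smaller error term. The weight is a sum of unit balls centered on a random generalized arithmetic progression. A union bound and Chebyshev's inequality take the place of the geometry of the space of lattices.
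\end{abstract}

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

Let $n,k\ge 2$ be integers, and let $\Sigma\subseteq\R^n$ be a compact $C^k$ hypersurface with surface measure $\sigma$. Writing $e(s)=e^{2\pi is}$, the \emph{extension operator} of $\Sigma$ and the \emph{X-ray transform} of a weight $w\colon\R^n\to[0,\infty)$ are
\[
 \Ec_\Sigma f(x)=\int_\Sigma e(x\cdot\xi)f(\xi)\,d\sigma(\xi),
 \qquad Xw(\ell)=\int_\ell w,
\]
where $\ell$ runs over affine lines. The following conjecture links the two.

\begin{conj}[Local Mizohata-Takeuchi]\label{conj}
For every $\epsilon>0$ and $R\ge1$, every $f\in L^2(\Sigma)$, and every weight $w$ supported in the ball $B_R$,
\[
 \norm{\Ec_\Sigma f}_{L^2(w)}^2\lesssim_{\Sigma,\epsilon}R^\epsilon\norm{Xw}_{L^\infty}\norm{f}_{L^2(\Sigma)}^2 .
\]
\end{conj}

Cairo \cite{Cai} disproved the version without $R^\epsilon$. Cairo-Zhang \cite{CZ} then disproved Conjecture \ref{conj} itself: after a small $C^k$ perturbation of $\Sigma$, the loss is at least $R^{\frac{n-1}{n-1+k}-o(1)}$. For $k=2$ this exponent matches the upper bound of Carbery-Iliopoulou-Wang \cite{CIW} for strictly convex hypersurfaces with nonvanishing curvature. The main theorem of Gottlieb Fenves \cite{Got} replaces the factor $R^{-o(1)}$ by $\exp(-O(\sqrt{\log R\log\log R}))$. We prove that theorem in the following stronger form, in which one may take $C_n=(3n+16)\sqrt n$.

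\begin{thm}\label{thm:main}
Every compact $C^k$ hypersurface $\Sigma\subseteq\R^n$ has arbitrarily small $C^k$ perturbations $\Sigma'$ with the following property. For all sufficiently large $R$, there are $f\in L^2(\Sigma')$ and a weight $w$ supported in $B_R$ such that
\begin{equation}\label{eq:main}
 \norm{\Ec_{\Sigma'}f}_{L^2(w)}^2>
 R^{\frac{n-1}{n-1+k}}\exp\bigl(-C_n\sqrt{\log R}\bigr)\norm{Xw}_{L^\infty}\norm{f}_{L^2(\Sigma')}^2 .
\end{equation}
\end{thm}

The genericity theorem of \cite{Got} also follows, with the same error term in place of an arbitrarily small power of $R$. Write $\Sigma_\psi$ for the graph of $\psi$.

\begin{thm}\label{thm:generic}
There is a dense $G_\delta$ set of $\psi\in C^k([0,1]^{n-1})$ such that, for arbitrarily large $R$, inequality \eqref{eq:main} holds on $\Sigma'=\Sigma_\psi$ for some $f$ and some weight $w$ supported in $B_R$.
\end{thm}

Both earlier proofs obtain the weight from a lattice in a high-dimensional space. The proof in \cite{CZ} rotates a fixed lattice and needs incidence estimates for convex bodies. The proof in \cite{Got} takes a Haar-random unimodular lattice. It uses the formulas of Siegel and Rogers, bounds for successive minima, and the volume of the cusp, with constants tracked as the dimension grows.

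We instead place unit balls at the points $m_1u_1+\dots+m_Nu_N$, where the $m_i$ are integers in a fixed range and the $u_i$ are independent random vectors in $\R^n$. The associated exponential sum is a product of Dirichlet kernels, so there are no tails to estimate. The one substantial point is that no tube of unit width contains many of the balls (Proposition \ref{prop:tubes}), and this follows by counting linearly independent coefficient vectors at each dyadic scale. No result from the papers cited here is used in the proofs.

Several ideas are borrowed. Progressions of high rank entered this problem in \cite{Cai}. From \cite{CZ} we take the overall plan: find a large Fourier coefficient in many thin boxes along $\Sigma$, bend $\Sigma$ through these frequencies, conclude by Cauchy-Schwarz, and patch the scales together. From \cite{Got} we take the second moment method for the boxes, the union bound over tubes, a rank that grows with $R$, and the Baire category argument. Random affine maps into a torus of dimension about $\sqrt{\log R}$, and the proof of Lemma \ref{lem:indep}, follow the treatment of Behrend's construction by Green-Wolf \cite{GW}. The congruence argument in Lemma \ref{lem:rank} goes back to Minkowski; compare \cite{BHW,Hen}. Union bounds over linearly independent tuples are familiar from the work of Zyablov-Pinsker on random linear codes \cite{ZP}.

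\subsection{Additional directions}

Our surface depends on the random choices. For fixed surfaces such as the sphere, Cairo, Gottlieb Fenves, Kova\v{c}, Oliveira, Zakharov and Zhang \cite{CGKOZZ} recently proved a power loss using towers of number fields. Their exponent is small and independent of $n$, so it yields Theorem \ref{thm:main} only when $k$ is large compared with $n$.

We do not know whether the error term in \eqref{eq:main} can be removed. The results of \cite{Got} on Haar-random lattices are of separate interest, and we do not reprove them.

\subsection{Some notation}

Put $d=n-1$ and $q=d/(d+k)$. We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $\norm{s}_\T$ for the distance from $s$ to $\Z$. All other parameters are functions of one large integer $N$:
\begin{equation}\label{eq:params}
 L=2^N,\qquad Q=L^{(N+7)/d},\qquad R_N=L^2Q,\qquad \delta=R_N^{-1/(d+k)} .
\end{equation}
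Thus $\delta^{-d}=R_N^q$ and $\delta^k=R_N^{q-1}$. Since $R_N\ge L^{N/d}$, any fixed positive power of $R_N$ eventually exceeds any fixed power of $L$. Implied constants may depend on $n$, $k$ and the original surface, but not on $N$, and $o(1)$ refers to $N\to\infty$.

\section{A reduction and a sketch}

\subsection{Reduction to one scale}

We will treat the scale $R_N$ by changing the surface only above the cube $I_N=[L^{-1},2L^{-1}]^d$. These cubes have disjoint interiors.

\begin{prop}\label{prop:main}
Let $a>0$ and $\psi\in C^k([0,a]^d)$. For all sufficiently large $N$, there exist:
\begin{enumerate}
 \item[(1)] a function $\eta_N\in C_c^\infty(\R^d)$, supported in the interior of $I_N$, with $\norm{\eta_N}_{C^k}\lesssim L^{-1}$;
 \item[(2)] a bounded function $f$ on the graph $\Gamma$ of $\psi+\eta_N$ over $I_N$, and a bounded weight $w$ supported in $B_{R_N}$, such that
 \begin{equation}\label{eq:single}
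  \norm{\Ec_\Gamma f}_{L^2(w)}^2>L^{-3n-13}R_N^q\,\norm{Xw}_{L^\infty}\norm{f}_{L^2(\Gamma)}^2 .
 \end{equation}
\end{enumerate}
\end{prop}

\begin{lemma}\label{lem:reduction}
Theorem \ref{thm:main} follows from Proposition \ref{prop:main}.
\end{lemma}

\begin{proof}
Translating a surface multiplies $\Ec f$ by a function of modulus one, and rotating it rotates $\Ec f$. So we may assume that $\Sigma$ meets a box $[-a,a]^d\times[-b,b]$ in the graph of a $C^k$ function $\psi$ with $|\psi|<b$.

The series $\eta=\sum_{N\ge N_0}\eta_N$ converges in $C^k(\R^d)$. Its sum has norm $O(2^{-N_0})$ and is supported in $[0,2^{1-N_0}]^d$. For large $N_0$, replacing $\psi$ by $\psi+\eta$ therefore gives a $C^k$ hypersurface $\Sigma'$ as close to $\Sigma$ as we wish. Since $\eta=\eta_N$ on $I_N$, inequality \eqref{eq:single} holds on $\Sigma'$ for every $N\ge N_0$, with $f$ extended by zero.

Given a large $R$, choose $N$ with $R_N\le R<R_{N+1}$. By \eqref{eq:params}, we have $R_{N+1}/R_N=2^{(2N+8)/d+2}\le L^3$ and $N^2\le d\log_2R$. The latter gives $L\le\exp(\sqrt{n\log R})$. Hence
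\begin{equation}\label{eq:convert}
 L^{-3n-13}R_N^q\ge L^{-3n-16}R^q\ge R^q\exp\bigl(-C_n\sqrt{\log R}\bigr),
\end{equation}
and the pair $f,w$ from scale $R_N$ satisfies \eqref{eq:main}.
\end{proof}

From here to the end of Section \ref{sec:power}, we fix $\psi$, take $N$ large, and write $R=R_N$.

\subsection{A sketch of the proof of Proposition \ref{prop:main}}

In this sketch we ignore fixed powers of $L$. The progression has $L^N\approx R^d$ points in $B_R$. Its exponential sum is nearly maximal on a Bohr set of density $R^{-d}$. A box of dimensions $\delta\times\dots\times\delta\times\delta^k$ has volume $R^{-1}$, so it contains $R^d$ points of a grid of spacing $R^{-1}$ and should meet the Bohr set. There are $R^q$ such boxes along the surface, and a small $C^k$ perturbation can pass through a prescribed point of each.

Let $f$ be the indicator of the $R^{-1}$-caps around these points. Then $\norm f_{L^2}^2\approx R^{q-d}$, while $|\Ec f|\approx R^{q-d}$ on average over the $R^d$ balls of the weight. This gives $\norm{\Ec f}_{L^2(w)}^2\approx R^q\norm f_{L^2}^2$. Finally, a typical tube contains about one point of the progression, and we will show that no tube contains more than $L^6$.

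\section{Random progressions}

Choose $u_1,\dots,u_N$ uniformly from $[0,Q]^n$ and $t_1,\dots,t_N$ uniformly from $[0,1]$, all independently. For $m\in\Z^N$ put
\[
 x_m=m_1u_1+\dots+m_Nu_N,
\]
and let $\Mc=\{m\in\Z^N:|m|_\infty\le L\}$. Our progression is the family $(x_m)_{m\in\Mc}$, always counted with multiplicity. We have
\begin{equation}\label{eq:size}
 |\Mc|\le(4L)^N=L^{N+2},\qquad |x_m|\le\sqrt n\,NLQ\le R/2\quad(m\in\Mc).
\end{equation}
On the frequency side we use the shifted \emph{Bohr set}
\[
 \Bc=\Bigl\{\xi\in\R^n:\norm{\xi\cdot u_i+t_i}_\T\le\frac1{8L}\ \text{ for }1\le i\le N\Bigr\}.
\]
Both of our probability estimates come from the following fact.

\begin{lemma}\label{lem:indep}
Let $A$ be a $p\times p'$ matrix whose entries are independent and uniform in $[0,1]$. If $v_1,\dots,v_r\in\Z^{p'}$ are linearly independent, then $Av_1,\dots,Av_r$ modulo $\Z^p$ are independent and uniformly distributed in $\R^p/\Z^p$.
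\end{lemma}

\begin{proof}
Let $h_1,\dots,h_r\in\Z^p$ be not all zero. The sum $\sum_jh_j\cdot Av_j$ is a linear form in the entries of $A$, with coefficient matrix $\sum_jh_jv_j^{\mathsf T}$. This integer matrix is nonzero because the $v_j$ are linearly independent. Hence $\E\,e(\sum_jh_j\cdot Av_j)=0$, so every nontrivial Fourier coefficient of the joint law vanishes.
\end{proof}

\section{Bohr sets near manifolds}

\begin{prop}\label{prop:points}
With probability $1-o(1)$, the set $\Bc$ contains $\gtrsim L^{-d}R^q$ points $\xi_\theta=(y_\theta,z_\theta)\in\R^d\times\R$ such that the balls $B_\delta(y_\theta)$ are disjoint subsets of $I_N$ and
\[
 |z_\theta-\psi(y_\theta)|\le\delta^k/L .
\]
\end{prop}

\begin{proof}
Let $A$ be the $N\times(n+1)$ matrix with rows $(u_i/Q,t_i)$. For $\xi=\nu/Q$ with $\nu\in\Z^n$, the vector $(\xi\cdot u_i+t_i)_{i\le N}$ is $A$ applied to $(\nu,1)$. If $\nu\ne\nu'$, then $(\nu,1)$ and $(\nu',1)$ are linearly independent. By Lemma \ref{lem:indep}, the events $\{\xi\in\Bc\}$ for $\xi\in Q^{-1}\Z^n$ are therefore pairwise independent, and each has probability $(4L)^{-N}=L^{-N-2}$.

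Since $L\delta\to0$, we can place in $I_N$ a family of $\gtrsim(L\delta)^{-d}=L^{-d}R^q$ cubes of side $4\delta$ with disjoint interiors. Call their centers $c_\theta$, and set
\[
 \Omega_\theta=\bigl\{(y,z)\in Q^{-1}\Z^n:|y-c_\theta|_\infty\le\delta,\ |z-\psi(y)|\le\delta^k/L\bigr\}.
\]
We have $\delta Q\ge\delta^kQ/L=R^qL^{-3}\ge1$. Counting first $y$ and then $z$ gives
\[
 |\Omega_\theta|\ge(\delta Q)^d\cdot\frac{\delta^kQ}{L}=\frac{Q^{d+1}}{RL}=L^{N+4}.
\]
Thus $Z_\theta=|\Omega_\theta\cap\Bc|$ has mean at least $L^2$. By pairwise independence its variance is at most its mean, so Chebyshev's inequality gives $\P(Z_\theta=0)\le L^{-2}$. By Markov's inequality, with probability at least $1-2L^{-2}$ we have $Z_\theta>0$ for at least half of the cubes. For each of these, choose $\xi_\theta\in\Omega_\theta\cap\Bc$. The ball $B_\delta(y_\theta)$ lies in the interior of the corresponding cube.
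\end{proof}

\section{A maximal estimate for tubes}

\begin{prop}\label{prop:tubes}
With probability $1-o(1)$, every line $\ell\subseteq\R^n$ satisfies
\[
 |\{m\in\Mc:\dist(x_m,\ell)\le1\}|\le L^6 .
\]
\end{prop}

We begin with a single convex set $T=-T\subseteq\R^n$ containing the origin. For $1\le j\le N+3$ define
\[
 S_j=\{m\in\Z^N:|m|_\infty\le2^{2-j}L,\ x_m\in T\},
 \qquad r_j=\dim\operatorname{span}S_j .
\]
These sets decrease with $j$, and $S_{N+3}=\{0\}$. Put $r(T)=r_1+\dots+r_{N+2}$. We show that $r(T)$ controls the size of $S_1$, and that it is unlikely to be large.

\subsection{Counting by rank}

\begin{lemma}\label{lem:rank}
For every choice of $u_1,\dots,u_N$, we have $|S_1|\le4^{r(T)}$.
\end{lemma}

\begin{proof}
Let $j\le N+2$. The group generated by $S_j$ is isomorphic to $\Z^{r_j}$, so $S_j$ meets at most $4^{r_j}$ residue classes modulo $4\Z^N$. Suppose $m,m'\in S_j$ lie in the same class. Then $m''=(m-m')/4$ is an integer vector with $|m''|_\infty\le2^{1-j}L$, and $x_{m''}=(x_m-x_{m'})/4\in T$ by convexity and symmetry. So $m''\in S_{j+1}$, and each class contains at most $|S_{j+1}|$ elements of $S_j$. This proves $|S_j|\le4^{r_j}|S_{j+1}|$. Now iterate.
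\end{proof}

\subsection{Bounding the ranks}

\begin{lemma}\label{lem:prob}
If $T$ is fixed and $\Vol(T)\le LR$, then $\P(r(T)\ge3N)\le L^{-2N}$.
\end{lemma}

\begin{proof}
The image of $Q^{-1}T$ in $\R^n/\Z^n$ has measure at most $LR/Q^n=L^{-N-4}$. Apply Lemma \ref{lem:indep} to the matrix with columns $u_i/Q$. It shows that, for any fixed list of $s$ linearly independent vectors $m\in\Z^N$, the probability that all the corresponding points $x_m$ lie in $T$ is at most $L^{-(N+4)s}$.

Fix integers $N\ge\rho_1\ge\dots\ge\rho_{N+2}\ge\rho_{N+3}=0$, and suppose that $r_j=\rho_j$ for all $j$. Choose a maximal linearly independent subset of $S_{N+2}$, extend it to one of $S_{N+1}$, and continue up to $S_1$. This produces a list of $\rho_1$ linearly independent vectors, of which $\rho_j-\rho_{j+1}$ are chosen from $S_j$ at stage $j$. For $j\le N+2$ we have $2^{2-j}L\ge1$, so the number of $m\in\Z^N$ with $|m|_\infty\le2^{2-j}L$ is at most
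\[
 (2^{4-j}L)^N=L^{N+4-j}.
\]
A union bound over all possible lists gives
\[
 \P(r_j=\rho_j\text{ for all }j)
 \le\prod_{j=1}^{N+2}\bigl(L^{N+4-j}\cdot L^{-N-4}\bigr)^{\rho_j-\rho_{j+1}}
 =L^{-(\rho_1+\dots+\rho_{N+2})}.
\]
There are at most $(N+1)^{N+2}\le L^N$ sequences $(\rho_j)$. Summing over those with $\sum_j\rho_j\ge3N$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tubes}}

\begin{proof}
Fix an $R^{-1}$-dense subset of the unit sphere with $O(R^d)=O(L^{N+2d+7})$ elements. For each $\omega$ in this net, let
\[
 T_\omega=\{s\omega+y:|s|\le R,\ |y|\le3\}.
\]
This set is convex and symmetric, and its volume is $O(R)$, hence at most $LR$. By Lemma \ref{lem:prob}, outside an event of probability $O(L^{2d+7-N})=o(1)$ we have $r(T_\omega)<3N$ for every $\omega$ in the net.

Assume this holds. Let $\ell$ be a line with unit direction $\omega'$, and choose $\omega$ in the net with $|\omega-\omega'|\le R^{-1}$. Suppose that $m,m'\in\Mc$ and that $x_m,x_{m'}$ are both within distance $1$ of $\ell$. By \eqref{eq:size}, we can write $x_m-x_{m'}=s\omega'+y$ with $|s|\le R$ and $|y|\le2$. Hence $x_{m-m'}\in T_\omega$, and $m-m'$ belongs to the set $S_1$ associated with $T_\omega$. Holding $m'$ fixed and applying Lemma \ref{lem:rank}, we find at most $4^{3N}=L^6$ possible $m$.
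\end{proof}

\section{Power loss for the local estimate}\label{sec:power}

Fix $u_1,\dots,u_N$ and $t_1,\dots,t_N$ for which the conclusions of Propositions \ref{prop:points} and \ref{prop:tubes} both hold.

\subsection{The perturbation}

Take $\chi\in C_c^\infty(\R^d)$ supported in $B_1$ with $\chi(0)=1$, and define
\[
 \eta_N(y)=\sum_\theta\bigl(z_\theta-\psi(y_\theta)\bigr)\,\chi\Bigl(\frac{y-y_\theta}{\delta}\Bigr).
\]
The summands have disjoint supports in the interior of $I_N$, so
\[
 \norm{\eta_N}_{C^k}\lesssim(\delta^k/L)\,\delta^{-k}=L^{-1}.
\]
This is Proposition \ref{prop:main}(1). The graph $\Gamma$ of $\psi+\eta_N$ over $I_N$ passes through every $\xi_\theta$.

Let $F$ be the part of $\Gamma$ lying above the disjoint balls $B_{1/R}(y_\theta)$, and put $f=\ind_F$. Then
\begin{equation}\label{eq:f}
 \norm f_{L^2(\Gamma)}^2=\sigma(F)\gtrsim L^{-d}R^qR^{-d}=L^{-N-3d-7}R^q .
\end{equation}
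The gradient of $\psi+\eta_N$ is bounded independently of $N$. So $F$ has diameter $O(L^{-1})$, and each $\xi\in F$ is within $O(R^{-1})$ of some $\xi_\theta\in\Bc$. Since $|u_i|\lesssim Q=R/L^2$, it follows that
\begin{equation}\label{eq:phase}
 \norm{\xi\cdot u_i+t_i}_\T\le\frac1{8L}+O(L^{-2})\le\frac1{6L}
 \qquad(\xi\in F,\ 1\le i\le N).
\end{equation}

\subsection{The weight}

Define
\[
 w=\sum_{m\in\Mc}\ind_{B_1(x_m)} .
\]
By \eqref{eq:size}, this weight is supported in $B_R$. By Proposition \ref{prop:tubes},
\begin{equation}\label{eq:xray}
 Xw(\ell)\le2L^6\qquad\text{for every line }\ell .
\end{equation}

\begin{lemma}\label{lem:lower}
We have $\norm{\Ec_\Gamma f}_{L^2(w)}^2\gtrsim L^{N-2}\sigma(F)^2$.
\end{lemma}

\begin{proof}
Let $D(s)=\sum_{|j|\le L}e(js)=\sum_{|j|\le L}\cos(2\pi js)$. If $\norm s_\T\le1/(6L)$, then every cosine is at least $1/2$, so $D(s)\ge L$. Writing $t=(t_1,\dots,t_N)$, we have for each $v\in B_1$ the identity
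\[
 \sum_{m\in\Mc}e(m\cdot t)\,\Ec_\Gamma f(x_m+v)
 =\int_Fe(v\cdot\xi)\prod_{i=1}^ND(\xi\cdot u_i+t_i)\,d\sigma(\xi).
\]
By \eqref{eq:phase}, the product is real and at least $L^N$ on $F$. Fix $\xi_*\in F$. Since $F$ has diameter $O(L^{-1})$, we have $\operatorname{Re}e(v\cdot(\xi-\xi_*))\ge1/2$ for all $\xi\in F$. So the integral has modulus at least $L^N\sigma(F)/2$. Cauchy-Schwarz and \eqref{eq:size} now give
\[
 \sum_{m\in\Mc}|\Ec_\Gamma f(x_m+v)|^2\ge\frac{L^{2N}\sigma(F)^2}{4|\Mc|}\ge\frac14L^{N-2}\sigma(F)^2 .
\]
The integral of the left side over $v\in B_1$ is $\norm{\Ec_\Gamma f}_{L^2(w)}^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Lemma \ref{lem:lower}, \eqref{eq:xray} and \eqref{eq:f} give
\[
 \frac{\norm{\Ec_\Gamma f}_{L^2(w)}^2}{\norm{Xw}_{L^\infty}\norm f_{L^2(\Gamma)}^2}
 \gtrsim L^{N-8}\sigma(F)\gtrsim L^{-3d-15}R^q=L^{-3n-12}R^q .
\]
For large $N$, one more factor of $L$ absorbs the implied constant, and we obtain \eqref{eq:single}. This proves Proposition \ref{prop:main}, and Lemma \ref{lem:reduction} completes the proof.
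\end{proof}

\section{Power loss is generic}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $U_N$ be the set of $\psi\in C^k([0,1]^d)$ for which \eqref{eq:single}, with $\Sigma_\psi$ in place of $\Gamma$, holds for some bounded $f$ and some bounded weight $w$ supported in $B_{R_N}$. Write $f(y,\psi(y))=g(y)$, so that
\[
 \Ec_{\Sigma_\psi}f(x)=\int_{[0,1]^d}e\bigl(x\cdot(y,\psi(y))\bigr)\,g(y)\sqrt{1+|\nabla\psi(y)|^2}\,dy .
\]
With $g$ and $w$ fixed, both sides of \eqref{eq:single} are continuous in $\psi$ for the $C^1$ norm. The inequality is strict, so $U_N$ is open.

For any $\psi$, Proposition \ref{prop:main} gives $\psi+\eta_N\in U_N$ for all large $N$, and $\eta_N\to0$ in $C^k$. Hence $\bigcup_{N\ge K}U_N$ is open and dense for every $K$. By Baire's theorem, the intersection of these unions is a dense $G_\delta$ set. Each of its elements lies in infinitely many $U_N$, and by \eqref{eq:convert} it satisfies \eqref{eq:main} at infinitely many of the scales $R_N$.
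\end{proof}

\end{document}
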